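\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathbf W}

\title{Large Powers of Ginibre Matrices:\\ The Singular--Eigenvalue Bridge via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a normalized $n\times n$ complex Ginibre matrix $\W$, Seleznova and D\"ornemann compared the moments and excess moments of $Z_{k,n}=n^{-1}\|\W^k\|_F^2$ with those of $Y_{k+1,n}=(k+1)^{-1}|\tr(\W^{k+1})|^2$. They also located the powers $k=k(n)$ at which the excess moments become of order one. We give short, self-contained proofs of both theorems, with the same constants and over the same ranges. The starting point is that $Z_{k,n}$ is a multiple of the squared gradient of the trace. The comparison then follows from Gaussian integration by parts and the Cauchy--Schwarz inequality, and it holds for every homogeneous polynomial with nonnegative coefficients. Wick expansions and the van der Waerden permanent inequality are not needed. The scaling regimes follow from one orthogonal expansion, without cumulants.
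\end{abstract}

\section{Introduction}

A linear recurrence with transition matrix $\W$ propagates a signal over $k$ steps by the matrix $\W^k$. We take $\W=n^{-1/2}G$, where $G$ is an $n\times n$ matrix of independent standard complex Gaussians, and study
\[
 Z_{k,n}:=\frac1n\|\W^k\|_F^2,
 \qquad
 Y_{M,n}:=\frac1M|\tr(\W^M)|^2 .
\]
The first statistic is the average gain of the recurrence and is determined by the singular values of $\W^k$. The second is determined by the eigenvalues of $\W$. Their \emph{excess moments} are
\[
 R^{(p)}_{k,n}:=\frac{\E[Z_{k,n}^p]}{(\E Z_{k,n})^p}-1,
 \qquad
 q^{(p)}_{M,n}:=\frac{\E[Y_{M,n}^p]}{(\E Y_{M,n})^p}-p! .
\]

\subsection{Singular--Eigenvalue Bridge}

The main theorem of Seleznova and D\"ornemann~\cite{SD}, which they call the singular--eigenvalue bridge, states that the moments of $Z_{k,n}$ and $Y_{k+1,n}$ agree up to factors depending only on the order $p$, and that the same is true of the excess moments. Their proof, the only one we know, writes both moments as sums over permutations weighted by cycle counts of commutators. An averaging argument shows that the two sums differ by the permanent of a doubly stochastic matrix in each term. The lower bounds then come from the Egorychev--Falikman solution of van der Waerden's conjecture~\cite{Ego,Fal}.

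We use instead a relation that holds for every realization. With $M=k+1$,
\begin{equation}\label{eq:gradient}
 f(G):=\frac{\tr(G^M)}{\sqrt{Mn^M}}
 \qquad\text{satisfies}\qquad
 |f|^2=Y_{M,n},\qquad
 \frac1M\sum_{a,b}\Big|\frac{\partial f}{\partial G_{ab}}\Big|^2=Z_{k,n},
\end{equation}
because $\partial\tr(G^M)/\partial G_{ab}=M(G^k)_{ba}$. The bridge is therefore an inequality between a polynomial and its gradient, and we prove it in that form.

\medskip
\noindent\textbf{Gaussian polynomials and their gradients.}
Our tools are standard. Relating the moments of a Wiener chaos to its squared gradient is the basis of the approach to the fourth moment theorem in~\cite{NO,NP}. The idea of replacing diagram counts by integration by parts and degree considerations was developed in~\cite{Led,ACP}, extended to higher moments in~\cite{AMMP}, and to complex variables in~\cite{Cam}. The equality case of Lemma~\ref{lem:ibp} is a familiar Fock space identity; see~\cite{Car}. The upper bound on $\E[Z_{k,n}^p]$ is of Bernstein--Markov type; see~\cite{CCLZ} for recent results of this kind. Lemma~\ref{lem:top} uses the projection onto the top Hermite component, a standard route to Bombieri's product inequality~\cite{BBEM} and to the inequalities of~\cite{MNPP}. Our main new step is Lemma~\ref{lem:key}, which extracts from these tools the excess-moment bound with the constant $p^{-p}$.

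\subsection{Double Scaling Regimes}

The mean of $Z_{k,n}$ was computed by Seleznova~\cite{Sel}, building on Dubach~\cite{Dub24}, and starts to grow at $k\asymp\sqrt n$. The second theorem of~\cite{SD} shows that the $p$-th excess moment has a later transition, described by
\[
 s_{p,n}:=\frac{k^2}{n}-\frac{\log n-\log\log n}{p}.
\]
It is proved there by expanding a log-determinant and showing that each mixed cumulant of the trace is dominated by a radial moment of the eigenvalues. We keep these radial moments and their evaluation in the critical window, but reach them by writing $\E|\tr(\W^M)|^{2p}$ directly as a sum of nonnegative terms. This is the Schur function method of Diaconis and Shahshahani~\cite{DS,DE}, phrased with determinants. For its use in Ginibre ensembles see~\cite{FR}, and for the role of residue classes modulo $M$ see~\cite{Dub18}.

\subsection{Outline and Notation}

Section~\ref{sec:results} states the theorems, Section~\ref{sec:overview} describes the arguments, and Section~\ref{sec:discussion} comments on their scope. The bridge is proved in Section~\ref{sec:bridge}. Section~\ref{sec:scaling} derives the scaling regimes from a trace-moment estimate, which is proved in Section~\ref{sec:trace}. The only result on random matrices that we quote is Ginibre's eigenvalue density, and the bridge does not use it.

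\medskip
\noindent\textbf{Notation.}
For Ginibre matrices we always set $M=k+1$. Limits are taken as $n\to\infty$ with $p$ fixed, and implied constants depend only on $p$. We write $\partial_i=\partial/\partial z_i$ and $\bar\partial_i=\partial/\partial\bar z_i$. A standard complex Gaussian has density $\pi^{-1}e^{-|z|^2}$.

\section{Main Results}\label{sec:results}

\subsection{Singular--Eigenvalue Bridge}

\begin{theorem}[Seleznova--D\"ornemann]\label{thm:bridge}
Let $n,k\geq1$ and $p\geq2$ be integers. Then $\E Z_{k,n}=\E Y_{k+1,n}$, and
\[
 \frac{\E[Y_{k+1,n}^p]}{p^p}\leq\E[Z_{k,n}^p]\leq\frac{\E[Y_{k+1,n}^p]}{p!},
 \qquad
 \frac{q^{(p)}_{k+1,n}}{p^p}\leq R^{(p)}_{k,n}\leq\frac{q^{(p)}_{k+1,n}}{p!}.
\]
\end{theorem}

We prove the following more general statement.

\begin{theorem}\label{thm:poly}
Let $z_1,\ldots,z_d$ be independent standard complex Gaussians, and let $f\neq0$ be a homogeneous polynomial in $z_1,\ldots,z_d$ of degree $M\geq1$ with nonnegative coefficients. Then
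\[
 Y:=|f|^2\qquad\text{and}\qquad Z:=\frac1M\sum_{i=1}^d|\partial_if|^2
\]
have the same mean $\mu$, and for every integer $p\geq2$,
\begin{equation}\label{eq:poly}
 p!\,\E[Z^p]\leq\E[Y^p]\leq p^p\,\E[Z^p]-(p^p-p!)\mu^p .
\end{equation}
\end{theorem}

Theorem~\ref{thm:bridge} is the case~\eqref{eq:gradient}. Indeed, its two upper bounds are rearrangements of the first inequality in~\eqref{eq:poly}. The second inequality says that $q^{(p)}_{k+1,n}\leq p^pR^{(p)}_{k,n}$, and it implies the remaining lower bound because $p^p\geq p!$.

\subsection{Joint Scaling Regimes}

\begin{theorem}[Seleznova--D\"ornemann]\label{thm:scaling}
Let $p\geq2$ be a fixed integer and let $k=k(n)\geq1$.
\begin{enumerate}
\item When $s_{p,n}\to-\infty$, both $q^{(p)}_{k+1,n}$ and $R^{(p)}_{k,n}$ tend to $0$, and $Z_{k,n}/\E Z_{k,n}\to1$ in $L^p$.
\item When $s_{p,n}\to s\in\mathbb R$, we have $R^{(p)}_{k,n}=\Theta(1)$ and
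\[
 q^{(p)}_{k+1,n}\longrightarrow Q_p(s):=p^{-(p+1)/2}e^{p(p-1)s/2}.
\]
\item When $s_{p,n}\to+\infty$, both $q^{(p)}_{k+1,n}$ and $R^{(p)}_{k,n}$ tend to $+\infty$.
\end{enumerate}
\end{theorem}

\section{Overview of the Proofs}\label{sec:overview}

\subsection{Singular--Eigenvalue Bridge}

Each integration by parts exchanges one factor $Y$ for one factor $Z$, and $p$ such exchanges give the first inequality in~\eqref{eq:poly}. For the second we use the identity
\begin{equation}\label{eq:taylor}
 w^p-y^p-py^{p-1}(w-y)=(w-y)^2\sum_{j=0}^{p-2}(j+1)y^jw^{p-2-j},
\end{equation}
obtained by differentiating $(w^p-y^p)/(w-y)=\sum_{j=0}^{p-1}y^jw^{p-1-j}$ in $y$. With $w=pZ$ and $y=Y$, the third term on the left has mean zero. Thus $p^p\E[Z^p]-\E[Y^p]$ is a positive combination of the quantities $\E[(pZ-Y)^2Y^jZ^\ell]$. We show that, for $\mu=1$, each of them is smallest when $f=z_1$, that is, when $Z=1$ and $Y$ is exponential. By convexity of $Z^\ell$, only $\ell=0$ and $\ell=1$ require a computation.

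\subsection{Joint Scaling Regimes}

The Vandermonde determinant of the eigenvalues has exponents $0,\ldots,n-1$. Multiplying it by $\tr(\W^M)$ raises one exponent by $M$, and determinants with different exponent sets are orthogonal. In the critical window, two kinds of terms matter after $p$ multiplications. Raising $p$ different exponents gives the Gaussian value $p!$. Raising a single exponent $p$ times gives the excess $Q_p(s)$. A monotonicity argument avoids any further asymptotic evaluation of the radial moments outside the window.

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:poly} shows that the bridge depends only on homogeneity and on the signs of the coefficients. In particular, it does not use unitary invariance, and it applies to the trace of any word in independent Ginibre matrices that contains no adjoints. The matrix structure enters only through the scaling regimes. As in~\cite{SD}, we determine the order of $R^{(p)}_{k,n}$ in the critical window but not its limit.

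\section{Proof of the Bridge}\label{sec:bridge}

We work in the setting of Theorem~\ref{thm:poly}. For multi-indices $\alpha,\beta$ we have $\E[z^\alpha\bar z^\beta]=\mathbf 1_{\{\alpha=\beta\}}\alpha!$. Checking on monomials, we obtain two rules for polynomials $\Phi,\Psi$ in $z,\bar z$:
\begin{align}
 \E[z_i\Phi]&=\E[\bar\partial_i\Phi],\label{eq:parts}\\
 \E[\Phi\Psi]&\geq\E[\Phi]\,\E[\Psi]\geq0
 \quad\text{if $\Phi,\Psi$ have nonnegative coefficients.}\label{eq:positive}
\end{align}

\subsection{The Mean Identity and the Upper Bounds}

\begin{lemma}\label{lem:ibp}
For all integers $j,\ell\geq0$,
\[
 \E[Y^{j+1}Z^\ell]\geq(j+1)\,\E[Y^jZ^{\ell+1}],
\]
with equality when $\ell=0$.
\end{lemma}

\begin{proof}
Write $Y^{j+1}Z^\ell=f\cdot f^j\bar f^{\,j+1}Z^\ell$ and substitute Euler's identity $f=M^{-1}\sum_iz_i\partial_if$ for the first factor. By~\eqref{eq:parts},
\[
 \E[Y^{j+1}Z^\ell]=(j+1)\,\E[Y^jZ^{\ell+1}]
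 +\frac1M\sum_i\E\big[\bar f\,Y^j\,(\partial_if)\,\bar\partial_i(Z^\ell)\big].
\]
The last sum vanishes if $\ell=0$ and is always nonnegative by~\eqref{eq:positive}.
\end{proof}

The case $j=\ell=0$ gives $\E Y=\E Z$. Iterating the lemma gives
\begin{equation}\label{eq:chain}
 \E[Y^{j+1}]=(j+1)\,\E[Y^jZ]\geq(j+1)!\,\E[Z^{j+1}],
\end{equation}
which for $j=p-1$ is the first inequality in~\eqref{eq:poly}.

\subsection{The Lower Bounds}

From now on we rescale $f$ so that $\E Y=\E Z=1$.

\begin{lemma}\label{lem:top}
Let $H=Y^j$ or $H=Y^jZ$, where $j\geq0$ is an integer. For all real $t,c$,
\[
 \E[(tZ-Y-c)^2H]\geq\E[YH].
\]
\end{lemma}

\begin{proof}
Use the inner product $\langle\Phi,\Psi\rangle=\E[\Phi\overline\Psi]$. Fix a polynomial $u$ in $z$ alone, and let $\mathcal A$ be the set of polynomials of the form
\[
 \bar fu+(\text{terms of degree less than $M$ in $\bar z$}).
\]
Write $f=\sum_\alpha f_\alpha z^\alpha$. Since $f(\bar\partial)\bar f=\sum_\alpha f_\alpha^2\,\alpha!=\E Y=1$, we have $f(\bar\partial)\Phi=u$ for all $\Phi\in\mathcal A$. By~\eqref{eq:parts}, the adjoint of $\bar\partial_i$ is $\bar z_i-\partial_i$. The polynomial $v:=f(\bar z-\partial)u$ therefore satisfies
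\[
 \langle\Phi,v\rangle=\langle f(\bar\partial)\Phi,u\rangle=\|u\|^2,\qquad\Phi\in\mathcal A.
\]
As $v$ itself lies in $\mathcal A$, we get $\|v\|=\|u\|$. Cauchy--Schwarz then gives $\|\Phi\|\geq\|u\|$ for all $\Phi\in\mathcal A$.

Now let $g$ be a polynomial in $z$ alone and take $u=fg$. Since $Z$ has degree $M-1$ in $\bar z$, the polynomial $(Y-tZ+c)g$ lies in $\mathcal A$. This proves the claimed inequality with $|g|^2$ in place of $H$. Both $Y^j=|f^j|^2$ and $Y^jZ=M^{-1}\sum_i|f^j\partial_if|^2$ are sums of such terms.
\end{proof}

\begin{lemma}\label{lem:key}
Let $X:=pZ-Y$. For all integers $j,\ell\geq0$,
\[
 \E[X^2Y^jZ^\ell]\geq\int_0^\infty(p-y)^2y^je^{-y}\,dy .
\]
\end{lemma}

\begin{proof}
Put $m=j+1$ and $c=p-m$, so that the integral equals $(m+c^2)\,j!$. Expand the square $(X-c)^2$ in Lemma~\ref{lem:top} and use $\E[H]\leq\E[ZH]$, which holds by~\eqref{eq:positive}. This gives
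\begin{equation}\label{eq:master}
 \E[X^2H]\geq\E[(Y+2cX-c^2Z)H]
 =(m+c^2)\,\E[ZH]+(1-2c)\,\E[(Y-mZ)H].
\end{equation}

Take first $H=Y^j$. By~\eqref{eq:chain}, the last term vanishes and $\E[Y^jZ]\geq j!\,\E[Z^{j+1}]\geq j!$. This proves the case $\ell=0$.

Take next $H=Y^jZ$. By Lemma~\ref{lem:ibp}, $\delta:=\E[(Y-mZ)Y^jZ]\geq0$, and~\eqref{eq:master} reads
\[
 \E[X^2Y^jZ]\geq(m+c^2)\,\E[Y^jZ^2]+(1-2c)\delta .
\]
On the other hand, expanding $X^2$ and using $\E[Y^{j+2}]=(m+1)\E[Y^{j+1}Z]$, we find
\begin{align*}
 \E[X^2Y^j]&=p^2\,\E[Y^jZ^2]+(m+1-2p)\,\E[Y^{j+1}Z]\\
 &=(m+c^2)\,\E[Y^jZ^2]+(1-2c-m)\delta .
\end{align*}
Subtracting, $\E[X^2Y^j(Z-1)]\geq m\delta\geq0$. Bernoulli's inequality $Z^\ell\geq1+\ell(Z-1)$ now yields $\E[X^2Y^jZ^\ell]\geq\E[X^2Y^j]$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Only the second inequality in~\eqref{eq:poly} remains. By~\eqref{eq:chain}, $\E[Y^{p-1}X]=0$. Apply~\eqref{eq:taylor} with $(w,y)=(pZ,Y)$, then Lemma~\ref{lem:key}, and then~\eqref{eq:taylor} with $w=p$:
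\begin{align*}
 p^p\,\E[Z^p]-\E[Y^p]
 &=\sum_{j=0}^{p-2}(j+1)p^{p-2-j}\,\E[X^2Y^jZ^{p-2-j}]\\
 &\geq\int_0^\infty\big(p^p-y^p-py^{p-1}(p-y)\big)e^{-y}\,dy=p^p-p! .
\end{align*}
This proves Theorem~\ref{thm:poly}, and with it Theorem~\ref{thm:bridge}.
\end{proof}

\section{Proof of the Scaling Regimes}\label{sec:scaling}

\subsection{A Trace-Moment Estimate}

Write $T:=\tr(\W^M)$ and $q:=q^{(p)}_{M,n}$. For integers $L\geq0$ and $r\geq1$, let
\[
 A_L:=\frac n{L+1}\prod_{v=1}^L\Big(1+\frac vn\Big),
 \qquad a_r:=\frac{A_{rM}}{A_M^r}.
\]
The numbers $A_L$ are the radial moments of~\cite{SD}. We also set
\[
 \theta:=\frac{\E|T|^2}{A_M},\qquad
 \varepsilon:=e^{-M^2/(n+M)},\qquad
 \eta:=\sum_{b=2}^{p-1}\ \sum_{\substack{r_1+\cdots+r_b=p\\ r_i\geq1}}a_{r_1}\cdots a_{r_b}.
\]

\begin{proposition}\label{prop:trace}
Fix an integer $p\geq2$. For all $n,M\geq1$ we have $1-\varepsilon\leq\theta\leq1$ and
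\begin{align}
 \theta^pq&=a_p+O(\varepsilon a_p+\eta+M/n),\label{eq:two-sided}\\
 q&\geq(1-\varepsilon)a_p-p!.\label{eq:one-sided}
\end{align}
Moreover, $q\to0$ if $M=o(\sqrt n)$.
\end{proposition}

We prove the proposition in Section~\ref{sec:trace}.

\subsection{Completion of Theorem~\ref{thm:scaling}}

\noindent\textbf{The critical window.}
Suppose that $s_{p,n}\to s\in\mathbb R$, and put $x=M^2/n=k^2/n+o(1)$. Then $x\sim p^{-1}\log n$ and $xe^{px}/n\to e^{ps}/p$. Since $M^3/n^2\to0$, taking logarithms gives $A_{rM}\sim\frac n{rM}e^{r^2x/2}$, and hence
\[
 a_r\sim\frac1r\Big(\frac{xe^{rx}}n\Big)^{(r-1)/2}.
\]
It follows that
\begin{equation}\label{eq:window}
 a_p\to Q_p(s),\qquad a_r\to0\quad(2\leq r<p).
\end{equation}
As $a_1=1$, we get $\eta\to0$. Also $\varepsilon\to0$ and $M/n\to0$, so~\eqref{eq:two-sided} gives $q\to Q_p(s)$.

\medskip
\noindent\textbf{Outside the window.}
The ratio $A_L/A_{L-1}=\frac L{L+1}(1+\frac Ln)$ increases with $L$, so for fixed $n$ each $a_r$ is nondecreasing in $M$. For every $s\in\mathbb R$ there is an integer sequence $k(n)$ with $s_{p,n}\to s$. We compare with these sequences, use~\eqref{eq:window}, and let $s\to\pm\infty$.

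If $s_{p,n}\to+\infty$, the comparison gives $a_p\to\infty$. Since $\varepsilon\to0$, \eqref{eq:one-sided} yields $q\to\infty$.

If $s_{p,n}\to-\infty$, it gives $a_r\to0$ for $2\leq r\leq p$. Since $M/n\to0$, \eqref{eq:two-sided} yields $\theta^pq\to0$. Passing to subsequences, we may assume that $M/\sqrt n$ either stays bounded away from zero or tends to zero. In the first case $\theta\geq1-\varepsilon$ stays bounded away from zero, so $q\to0$. The second case is the last assertion of Proposition~\ref{prop:trace}.

\medskip
\noindent\textbf{Transfer to $Z_{k,n}$.}
Theorem~\ref{thm:bridge} now gives all three statements about $R^{(p)}_{k,n}$. We obtain $L^p$ convergence as in~\cite{SD}. By~\eqref{eq:taylor} with $y=1$,
\[
 w^p-1-p(w-1)\geq(w-1)^2\max(1,w)^{p-2}\geq|w-1|^p,\qquad w\geq0,
\]
so $\E|Z_{k,n}/\E Z_{k,n}-1|^p\leq R^{(p)}_{k,n}$. \qed

\section{Proof of the Trace-Moment Estimate}\label{sec:trace}

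\subsection{An Orthogonal Expansion}

For a set $S$ of $n$ nonnegative integers, let $\Delta_S:=\det(\lambda_i^s)_{1\leq i\leq n,\,s\in S}$, with columns in increasing order. Put $S_0:=\{0,\ldots,n-1\}$ and $\Delta:=\Delta_{S_0}$. By Ginibre's theorem~\cite{Gin}, the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $\W$ have joint density proportional to $|\Delta|^2e^{-n\sum_i|\lambda_i|^2}$. Monomials are orthogonal for the Gaussian weight, so the random variables $\Delta_S/\Delta$ are orthogonal, and
\[
 w_S:=\E|\Delta_S/\Delta|^2=\prod_{s\in S}\frac{s!}{n^s}\Big/\prod_{s\in S_0}\frac{s!}{n^s}.
\]

Multiplying $\Delta_S$ by $T=\sum_i\lambda_i^M$ gives the sum of the $n$ determinants in which one exponent is raised by $M$. Those with a repeated exponent vanish. Accordingly, a \emph{move} replaces an element $s\in S$ by $s+M\notin S$. For every $p\geq1$ we obtain
\begin{equation}\label{eq:parseval}
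 T^p\Delta=\sum_Sc_S\Delta_S,\qquad \E|T|^{2p}=\sum_Sc_S^2w_S,
\end{equation}
where $c_S$ is a signed count of the sequences of $p$ moves from $S_0$ to $S$. We call the elements of $S_0\setminus S$ the \emph{holes} of $S$, and write
\[
 I:=\{j\in S_0:j\geq n-M\},\qquad \rho_j(L):=\prod_{v=1}^L\frac{j+v}n .
\]

\begin{lemma}\label{lem:moves}
Let $S$ be reached from $S_0$ in $p$ moves, and let $j_1,\ldots,j_b$ be its holes.
\begin{enumerate}
\item There are positive integers $r_i$ with sum $p$ such that $S\setminus S_0=\{j_i+r_iM:1\leq i\leq b\}$. In particular, $b\leq p$, $j_i\geq n-r_iM$, and $w_S=\prod_i\rho_{j_i}(r_iM)$.
\item We have $|c_S|\leq(2p)^p$.
\item Every choice of distinct $j_i\in I$ and positive integers $r_i$ with sum $p$ occurs, and then $|c_S|=p!/(r_1!\cdots r_b!)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A move preserves the number of elements in each residue class modulo $M$ and raises the sum of all elements by $M$. This gives part~1.

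If the last move ends at $s\in S$, then either $s\geq n$ or $s-M$ is a hole. By part~1 there are at most $2p$ such $s$. Undoing the moves one at a time gives part~2.

The elements of $I$ lie in distinct residue classes, and each is the largest element of $S_0$ in its class. They can therefore be moved freely. Conversely, in any sequence of moves, the smallest integer from which a move starts lies in $S_0$ and is never refilled, so it is a hole. If all holes lie in $I$, no element of $S_0\setminus I$ is ever moved. The sequences leading to $S$ are then exactly those that advance column $j_i$ a total of $r_i$ times, in any order. All of them produce the same determinant, which gives part~3.
\end{proof}

\subsection{Completion of Proposition~\ref{prop:trace}}

\noindent\textbf{The second moment.}
By induction on $m$,
\[
 \sum_{j=0}^{m-1}\rho_j(L)=\frac{m(m+1)\cdots(m+L)}{(L+1)n^L}.
\]
Thus $A_L=\sum_{j\in S_0}\rho_j(L)$. Moreover,
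\begin{equation}\label{eq:tail}
 \sum_{j\in S_0\setminus I}\rho_j(L)\leq\varepsilon A_L,\qquad L\geq M.
\end{equation}
Indeed, the sum is empty if $M\geq n$. Otherwise its ratio to $A_L$ is $\prod_{v=0}^L(1-\frac M{n+v})\leq(1-\frac M{n+M})^M\leq\varepsilon$. For $p=1$, \eqref{eq:parseval} and Lemma~\ref{lem:moves} give
\[
 V:=\E|T|^2=\sum_{j\in I}\rho_j(M),
\]
so $1-\varepsilon\leq\theta\leq1$.

\medskip
\noindent\textbf{Higher moments.}
Let $\Sigma_b$ be the contribution to $\E|T|^{2p}$ in~\eqref{eq:parseval} of the sets with $b$ holes. A single hole in $I$ has $|c_S|=1$, so Lemma~\ref{lem:moves} and~\eqref{eq:tail} give
\[
 (1-\varepsilon)A_{pM}\leq\Sigma_1\leq(1+O(\varepsilon))A_{pM},
 \qquad
 \sum_{b=2}^{p-1}\Sigma_b=O(\eta A_M^p).
\]
If there are $p$ holes, then every $r_i$ equals $1$, all holes lie in $I$, and $|c_S|=p!$. Hence $\Sigma_p/p!$ is the part of the expansion of $V^p$ with distinct indices. Since $\max_{j\in I}\rho_j(M)=\frac{M+1}{n+M}A_M$,
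\[
 0\leq V^p-\frac{\Sigma_p}{p!}\leq\binom p2V^{p-1}\max_{j\in I}\rho_j(M)=O\Big(\frac MnA_M^p\Big).
\]
Inserting these estimates into $\theta^pq=(\sum_b\Sigma_b-p!V^p)/A_M^p$ proves~\eqref{eq:two-sided}. The bound $q+p!\geq\Sigma_1/A_M^p$ proves~\eqref{eq:one-sided}.

\medskip
\noindent\textbf{Small powers.}
We claim that
\begin{equation}\label{eq:cue}
 \sum_Sc_S^2=p!\,M^p\qquad\text{whenever }pM\leq n .
\end{equation}
This is the known formula for $\E|\tr(U^M)|^{2p}$ with $U$ Haar unitary~\cite{DS,DE}; we include the standard commutator proof. Declare the monomials in $\lambda$ orthonormal, so that the $\Delta_S$ are orthogonal with equal norms. Let $J$ be multiplication by $T$. Then $J^*J-JJ^*$ multiplies each monomial by the number of its exponents smaller than $M$. A set reached in fewer than $p$ moves has no hole below $M$, so this operator acts on $J^i\Delta$ as multiplication by $M$ for $i<p$. Also $J^*\Delta=0$, because it is antisymmetric and of lower degree than $\Delta$. Hence $J^*J^p\Delta=pMJ^{p-1}\Delta$, and~\eqref{eq:cue} follows by induction on $p$.

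Finally, let $M=o(\sqrt n)$. By Lemma~\ref{lem:moves}, each $w_S$ with $c_S\neq0$ is a product of $pM$ factors within $pM/n$ of $1$. Thus $w_S\to1$ uniformly. By~\eqref{eq:parseval} and~\eqref{eq:cue}, $\E[Y_{M,n}^p]\to p!$ for every $p\geq1$, and so $q\to0$. \qed

\end{document}
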